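\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corD}{Corollary D}
\numberwithin{equation}{section}

\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\GF}{\mathrm{GF}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Sz}{\mathrm{Sz}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
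\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\hK}{\widehat{K}}
\newcommand{\hT}{\widehat{T}}

\title{Coprime actions on conjugacy classes have a base of size two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a finite group acting faithfully and coprimely on a finite group $H$. We prove that $H$ has two conjugacy classes whose stabilizers in $A$ intersect trivially, and that the same holds for the irreducible characters of $H$. In particular, some class and some irreducible character have a stabilizer of order at most $|A|^{1/2}$. Both statements are best possible. They answer two questions of T.\ M.\ Keller, who obtained the bound $|A|^{1/2}$ for $p$-groups $A$, and they strengthen a theorem of Halasi and Podoski on the action of $A$ on the elements of $H$. No solvability hypothesis is needed.
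\end{abstract}

\section{Introduction}

A group $A$ acting faithfully and coprimely on a finite group $H$ need not have a regular orbit, and it is an old problem to decide how close to regular an orbit can be. For $p$-groups $A$ this was studied by D.\ S.\ Passman \cite{Pa} and I.\ M.\ Isaacs \cite{Is99}. Isaacs asked whether in general some element of $H$ has a centralizer of order at most $|A|^{1/2}$ in $A$. After work of S.\ Dolfi \cite{Do08} and E.\ P.\ Vdovin \cite{Vd} on solvable groups, Z.\ Halasi and K.\ Podoski \cite{HP} answered this by finding a base of size two.

\begin{theorem}[Halasi, Podoski]\label{HP}
If $A$ acts faithfully and coprimely on a finite group $H$, then there exist $x,y\in H$ with $C_A(x)\cap C_A(y)=1$.
\end{theorem}

Much less is known about the action of $A$ on the set $\cl(H)$ of conjugacy classes, or equivalently on $\Irr(H)$. For solvable $H$, A.\ Moret\'o \cite{Mo} found an orbit of size at least $|A|^{1/19}$ when $A$ is a $p$-group, and T.\ M.\ Keller and Y.\ Yang \cite{KY} found one of size at least $|A|^{1/49}$ when $A$ is solvable. Recently Keller obtained the sharp exponent $1/2$ for $p$-groups $A$, first for solvable $H$ \cite{K1} and then for all $H$ \cite{K2}. In \cite[Section 8]{K1} he asked whether this exponent is valid for arbitrary $A$ and solvable $H$, and raised the stronger possibility that there is a base consisting of two classes. We prove the stronger statement for all $A$ and $H$. We write $C_A(c)$ for the stabilizer of a class $c$.

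\begin{thmA}
Let $A$ be a finite group that acts faithfully and coprimely on a finite group $H$. Then there exist $c_1,c_2\in\cl(H)$ such that
$$C_A(c_1)\cap C_A(c_2)=1.$$
\end{thmA}

\begin{corB}
Under the same hypotheses, there exists $c\in\cl(H)$ with $|C_A(c)|\le|A|^{1/2}$.
\end{corB}

For every prime $p$, Keller \cite[Theorem B]{K1} has given an action of $A=C_p\times C_p$ in which every class has a stabilizer of order at least $p$. So neither the number of classes in Theorem A nor the exponent in Corollary B can be lowered. Since $C_A(x)\le C_A(x^H)$, Theorem A strengthens Theorem \ref{HP}, on which its proof depends.

We deduce Theorem A from a result on linear groups. Here $E(K)$ denotes the product of the components of $K$.

\begin{thmC}
Let $\pi$ be a set of primes, and let $L=KA$, where $K$ is a normal $\pi'$-subgroup with $E(K)=1$ and $A$ is a $\pi$-subgroup. Let $V=V_1\oplus\dots\oplus V_l$ be a faithful $L$-module of $\pi'$-order with irreducible summands $V_i$, possibly of different characteristics. Suppose that $C_V(O_\pi(L))=0$. Then there exist $v\in V$, $w_i\in V_i$ and $k\in K$ with the following properties.
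\begin{enumerate}[(a)]
\item The element $k$ fixes every vector in the orbits $Kw_1,\dots,Kw_l$.
\item No nonidentity element of $A$ fixes all of $Kv$, $Kw_1,\dots,Kw_l$ and $k^K$.
\end{enumerate}
\end{thmC}

The element $k$ is needed: $A$ may contain a field automorphism that fixes every $K$-orbit on $V$. Theorem A also has the following consequence for characters.

\begin{corD}
\begin{enumerate}[(a)]
\item If $A$ acts faithfully and coprimely on a finite group $H$, then there exist $\theta_1,\theta_2\in\Irr(H)$ with $I_A(\theta_1)\cap I_A(\theta_2)=1$.
\item If a finite group $G$ has a normal Hall $\pi'$-subgroup, then there exist $\chi_1,\chi_2\in\Irr(G)$ with $|G:O_\pi(G)|_\pi\le\chi_1(1)_\pi\,\chi_2(1)_\pi$.
\end{enumerate}
\end{corD}

We outline the proof of Theorem C. Two $K$-orbits of vectors suffice to detect the elements of $A$, apart from certain field automorphisms and certain permutations of one-dimensional summands. For the remaining elements we multiply the first vector by diagonal matrices that need not lie in $L$. Either this removes the stabilizer, or $K$ itself contains many diagonal matrices, and one of them serves as $k$.

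Several ideas come from earlier work. Keller \cite[Theorem D]{K2} controls field automorphisms of $p$-power order by scalars of $p$-power order. Lemmas \ref{three} and \ref{semisimple} are versions for a set of primes of results in \cite[Theorem 3.1 and Section 5]{K2}. The use of distinguishing colourings, and the argument with a plane in Lemma \ref{plane}, follow \cite{HP}. Our proof does not depend on the main theorems of \cite{K1,K2}; see Remark \ref{gap}. It uses the classification of finite simple groups, but no computer calculation beyond those in the results we cite.

Section 2 contains auxiliary results, and Section 3 reduces Theorem A to Theorem C. Primitive modules are treated in Section 4 and imprimitive ones in Section 5. The proofs are completed in Section 6, and Section 7 lists some remaining questions.

\section{Auxiliary results}

All groups and modules are finite. We fix a set $\pi$ of primes, not containing all primes, and let $d$ be \emph{the smallest prime outside $\pi$}. Thus every $\pi'$-number greater than $1$ is at least $d$. The notation $L=KA$ always means that $K$ is a normal Hall $\pi'$-subgroup and $A$ is a Hall $\pi$-subgroup of $L$. The action of $A$ on $K$-orbits is that of $L/K$, so we may replace $A$ by a conjugate at any time. Modules have $\pi'$-order, and irreducible modules are taken over their prime field $\GF(r)$. If $2\in\pi$, then $r$ is odd and $K$ is solvable by the Feit--Thompson theorem. If $2\notin\pi$, then $d=2$.

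\begin{lemma}\label{coprime}
Let $L=KA$ act on a set, and let $B$ be a $\pi$-subgroup of $L$.
\begin{enumerate}[(a)]
\item If $B$ fixes an orbit $Kx$, then it fixes a point of $Kx$, and a $K$-conjugate of $B$ fixes $x$.
\item If $B$ fixes $Kx$ and $N\trianglelefteq KB$ satisfies $[K,B]\le N\le K$, then $B$ fixes $Nx$.
\item Let $L$ permute a family of subsets $\Delta_i$, with $K$ acting transitively. If $B$ stabilizes all $\Delta_i$ and acts trivially on one of them, then it acts trivially on all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Glauberman's lemma \cite[Lemma 13.8]{IsCT}, and (b) follows from it because $K=NC_K(B)$. In (c), let $b\in B$ be trivial on $\Delta_1$ and let $g\in K$. The $\pi$-element $b^g$ acts on $\Delta_1$ as the $\pi'$-element $[b,g]$ does, hence trivially.
\end{proof}

We also use three standard facts on a coprime action of a group $B$ on an abelian group $Y$.
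\begin{itemize}
\item If $N\le Y$ is invariant, then $Y$ and $Y/N\times N$ are isomorphic $B$-sets, since each subgroup of $B$ has equally many fixed points on both.
\item If $B$ is abelian, then $C_B(y)=C_B(Y)$ for some $y\in Y$.
\item Every affine action of $B$ on a $Y$-torsor has a fixed point. (A $Y$-torsor is a set on which $Y$ acts regularly.)
\end{itemize}
The next result is \cite[Theorem 1.1, Lemma 3.3 and Corollary 2.4]{HP}. For $d=2$, part (b) is due to D.\ Gluck \cite{Gl}.

\begin{theorem}\label{HP2}
\begin{enumerate}[(a)]
\item If $B\le\GL(Y)$ has order prime to $|Y|$, then $Y$ has two lines such that every element of $B$ fixing both is a scalar.
\item If a $\pi$-group acts on a set, then the set has a colouring with $d$ colours such that every element preserving the colouring acts trivially.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{three}
Let $L=KA$ be a permutation group on $\Omega$ with $K$ transitive. Then $\Omega$ has a colouring with three colours whose stabilizer in $L$ is a $\pi'$-group.
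\end{lemma}

\begin{proof}
Let $L$ be primitive. By \cite{Se} and \cite[Lemma 1]{Do00} (see the proof of \cite[Theorem 2.3]{HP}), there is a $3$-colouring with trivial stabilizer unless $L$ contains the alternating group or is one of $\PGL(2,5)$, $\PSL(3,2)$, $\mathrm{AGL}(3,2)$, $M_{11}$, $M_{12}$. Such a colouring also exists for $A_4$ and in degree at most $3$. The other exceptions have no proper nontrivial normal Hall subgroup, so they are $\pi'$-groups.

Otherwise take a nontrivial block system. By induction there are suitable colourings $f$ of one block and $\lambda$ of the set of blocks, and we may assume that both use colour $3$. Give a block $\Delta$ the constant colour $\lambda(\Delta)$ if $\lambda(\Delta)\in\{1,2\}$, and a translate of $f$ otherwise. A $\pi$-element preserving this colouring fixes all blocks and is trivial on one of them. Now apply Lemma \ref{coprime}(c).
\end{proof}

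\begin{lemma}\label{semisimple}
Let $L=KA$, and let $N\le K$ be a normal subgroup of $L$ that is a direct product of nonabelian simple groups. Then there is $x\in N$ such that every element of $A$ fixing $x^K$ centralizes $N$.
\end{lemma}

\begin{proof}
We may assume that $N>1$, so that $2\notin\pi$. For each isomorphism type $S$ of simple factor we first find two odd primes $s_1,s_2$ dividing $|S|$ such that no nontrivial $\pi$-automorphism of $S$ fixes an element of order $s_1$ or $s_2$. If $\Aut(S)$ is a $\pi'$-group, any two will do.

Otherwise $S$ is of Lie type over $\GF(\ell^f)$, and a $\pi$-automorphism of prime order $p$ is conjugate to a field automorphism. The order of its centralizer divides that of the adjoint group of the same type over $\GF(\ell^{f/p})$; see \cite[Theorem 7.1.2 and Proposition 4.9.1]{GLS}. The order formulas show that if the cyclotomic polynomial $\Phi_i$ occurs in the order of this type, then every prime divisor of $i$ divides $|S|$. Hence $p\nmid i$, and $f\nmid if/p$. So we may take Zsigmondy primes of $\ell^f-1$ and $\ell^{2f}-1$, the latter replaced by $\ell^{4f}-1$ for Suzuki groups. These exist because $p\ge5$ unless $S$ is a Suzuki group.

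Colour the set of $K$-orbits of simple factors by $\lambda$ as in Theorem \ref{HP2}(b). On each orbit $\Omega$ choose entries of orders $1$, $2$ and $s_{\lambda(\Omega)}$ according to Lemma \ref{three}, so that the last order occurs. Let $x$ be their product. A $\pi$-element centralizing $x$ fixes each $\Omega$, then each factor, and it centralizes one factor in each $\Omega$. The result follows from Lemma \ref{coprime}(a) and (c).
\end{proof}

Now let $\F=\GF(Q)$ have characteristic $r\notin\pi$, and write $\F^\times=S\times T$ with a $\pi$-group $S$ and a $\pi'$-group $T$. Let $\Gamma$ be a $\pi$-group of automorphisms of $\F$. We write $\rho(X)$ for the number of regular $\Gamma$-orbits on $X\le\F^\times$, and we put $T_\sigma=[T,\sigma]$ for $\sigma\in\Gamma$.

\begin{lemma}\label{fields}
Suppose that $S>1$.
\begin{enumerate}[(a)]
\item If $\sigma\in\Gamma$ has prime order $p$ and centralizes $S$, then $p$ is odd, all prime divisors of $|T_\sigma|$ are congruent to $1$ modulo $p$, and $\rho(T_\sigma)>d$.
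\item Suppose that $2\notin\pi$ or $\rho(T)<d$. Then $\Gamma$ has at least $d$ orbits on $S\cup\{0\}$, and $\rho(S)+\rho(T_\sigma)\ge d$ for every $\sigma\in\Gamma$ of prime order.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=|\Gamma|$ and $Q=Q_0^n$, so that $Q_0\ge d$. If $n\ge3$, then $Q_0^n-1$ has a Zsigmondy prime $u>n$, because $r\nmid n$. Elements of order divisible by $u$ lie in regular orbits, so
\begin{equation}\label{zs}
\rho(X)\ge|X|/(n+1)\quad\text{whenever $u$ divides $|X|$}.
\end{equation}

(a) An involution in $\Gamma$ would act nontrivially on the Sylow $2$-subgroup of $\F^\times$, so $p$ is odd. The congruence holds since $\sigma$ is fixed point free on the cyclic group $T_\sigma$. The order of $T_\sigma=[\F^\times,\sigma]$ is $(Q-1)/(Q^{1/p}-1)>Q^{2/3}$, and it is divisible by $u$. Now $Q_0^{2n/3-1}\ge n+1$ unless $Q_0=2$ and $n\in\{3,5\}$, and in these cases $S$ would be trivial. So $\rho(T_\sigma)>Q_0$ by \eqref{zs}.

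(b) Let $2\notin\pi$. The orbits $\{0\}$ and $\{1\}$ give the first claim. If $\Gamma$ is faithful on $S$, a generator of $S$ and its inverse lie in different regular orbits. Otherwise $u$ divides $|T|$ by (a), hence every $|T_\sigma|$, and we use an element of order $u$ and its inverse.

Let $2\in\pi$ and $\rho(T)<d$. If $n=1$, then $T=1$ and the claim is clear. It is also clear if $\rho(S)\ge Q_0$. Suppose that $n$ is not a prime power, so that $n\ge6$, and $n\ge10$ if $r=3$. Let $\{X,Y\}=\{S,T\}$, where $u$ divides $|X|$. If $\rho(X)<Q_0$, then \eqref{zs} gives
$$|Y|>\frac{Q-1}{(n+1)Q_0}\ge2Q^{1/2}+nQ_0.$$
Fewer than $2Q^{1/2}$ elements of $\F$ lie in nonregular orbits, so $\rho(Y)\ge Q_0$. In either case $\rho(S)\ge Q_0$.

Finally let $n>1$ be a power of $p$, let $\sigma$ have order $p$, and put $Q_1=Q^{1/p}$. Write $Q_1-1=s_-t_-$ and $(Q-1)/(Q_1-1)=s_+t_+$ as products of their $\pi$-parts and $\pi'$-parts. Then
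$$\rho(S)=(s_+-1)s_-/n,\qquad\rho(T_\sigma)=(t_+-1)/n,\qquad\rho(T)=t_-\,\rho(T_\sigma).$$
If $t_+=1$, then $\rho(S)\ge2Q_0^{n/2}/n\ge Q_0$. So let $t_+>1$. Then $\rho(T_\sigma)\ge1$, and $\rho(T)<d$ forces $t_-=1$. Hence $\GF(Q_0)\subseteq S\cup\{0\}$, which gives the first claim.

If $s_+=1$, then $p$ is odd and $\rho(T)\ge Q_0^{2n/3}/n\ge Q_0$, a contradiction. So $s_+\ge p$, as each prime divisor of $s_+$ is $p$ or is congruent to $1$ modulo $p$. If $n>p$ or $s_+>p$, then $\rho(S)\ge Q_0-1$ and we are done. (For $n>p$ use $(Q_1-1)/(Q_0-1)\ge2n/p$.) If $n=s_+=2$, then $\rho(S)=t_+-1\ge d-1$. If $n=s_+=p$ is odd, then $p$ divides $Q_0-1$ and $t_+>Q_0$, so that $\rho(S)+\rho(T_\sigma)>Q_0-1$.
\end{proof}

\section{A reduction}

In this section we assume Theorem C and deduce Theorem A. We first deal with the components of $K$.

\begin{lemma}\label{layer}
Let $L=KA$ act faithfully and completely reducibly on $V$, with $C_V(O_\pi(L))=0$. Then Theorem A holds for the action of $A$ on $H=V\rtimes K$.
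\end{lemma}

\begin{proof}
Put $E=E(K)$ and $R=C_L(E)=K_1B$, where $K_1=C_K(E)$ and $B=C_A(E)$. Then $E(K_1)=1$ and $O_\pi(L)\le R$. Write $V=V'\oplus V''$ with $V'=[V,E]$ and $V''=C_V(E)$.

The perfect group $E$ stabilizes each homogeneous component of the $R$-module $V'$ and acts nontrivially on it. So no such component is irreducible. Hence $V'$ has an $R$-submodule $V_0\oplus\iota(V_0)$, where $\iota$ is an $R$-isomorphism and $V_0$ contains every irreducible constituent of $V'$.

Apply Theorem C to the faithful $R$-module $V_0\oplus V''$, decomposing $V_0$ and $V''$ separately. We obtain $v$, $k\in K_1$ and vectors $w_i$ with sum $w'+w''$, where $w'\in V_0$ and $w''\in V''$. Lemma \ref{semisimple}, applied to $L/K_1$, gives $y\in E$ such that every element of $A$ fixing the class of $yK_1$ in $K/K_1$ centralizes $E$. Put
$$x_1=v+\iota(w'),\qquad x_2=w''ky.$$

Let $a\in A$ fix $x_1^H$ and $x_2^H$. By the choice of $y$ we have $a\in B$. As $[H,B]\le VK_1$, Lemma \ref{coprime}(b) shows that $a$ fixes the $VK_1$-orbits of $x_1$ and $x_2$. From $x_1$ we see that $a$ fixes $K_1v$ and $K_1w'$.

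For $x_2$, there is $b\in aK_1$ such that $x_2^b$ is $V$-conjugate to $x_2$. This gives $k^b=k$ and $bw''-w''\in[V'',k]$. The group $N=\langle k^{K_1}\rangle$ is normalized by $b$ and fixes $w''$, so it also fixes $bw''$. Since $N$ is subnormal in $L$, we have $C_V(N)\cap[V,N]=0$, and therefore $bw''=w''$. Thus $a$ fixes $k^{K_1}$, $K_1v$ and all $K_1w_i$, so $a=1$.
\end{proof}

\begin{proof}[Proof of Theorem A, assuming Theorem C]
We use induction on $|H|$. We may assume that $A>1$. Let $\pi$ be the set of prime divisors of $|A|$, and let $N\le H$ be a minimal normal subgroup of $G=HA$.

Suppose that $N$ is nonabelian. Put $B=C_A(N)$ and $H_1=C_H(N)$. Since $[H,B]\le H_1$, the group $B$ is faithful on $H_1$. By induction there are $y_1,y_2\in H_1$ whose $H_1$-classes form a base for $B$. Let $x\in N$ be as in Lemma \ref{semisimple}. An element of $A$ fixing $(xy_1)^H$ and $y_2^H$ fixes $x^H$ and $y_1^H$, because $N\times H_1$ is a product of normal subgroups of $G$. So it lies in $B$, and it is trivial by Lemma \ref{coprime}(b).

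We may therefore assume that every such $N$ is abelian. If $A$ is faithful on $H/N$, we lift two classes from $H/N$. So assume that $A_N=C_A(H/N)>1$ for all $N$; then $[H,A_N]=N$. Let $V$ be the product of all $N$, and $A_0$ that of all $A_N$. Then $A_0\trianglelefteq A$ and $[H,A_0]=V$. Hence $C_V(A_0)=1$ and $H=V\rtimes K$ with $K=C_H(A_0)$.

The group $L=KA$ is completely reducible on $V$, and $A_0\le O_\pi(L)$. The normal subgroup $C_K(V)$ of $G$ meets $V$ trivially, so it is trivial. Then $C_L(V)$ is a normal $\pi$-subgroup of $L$. It lies in $A$ and centralizes $H$, so it is trivial as well. Now Lemma \ref{layer} applies.
\end{proof}

\section{The primitive case}

Throughout this section, $L=KA$ is an irreducible primitive subgroup of $\GL(W)$ over $\GF(r)$, and $O_\pi(L)>1$.

Every subalgebra of $\mathrm{End}(W)$ normalized by $L$ is simple, because its radical annihilates $W$ and $L$ permutes its homogeneous components. Let $\cA$ be the algebra spanned by $K$, let $\cE$ be its centralizer, and let $\F_0$ be their common centre, so that $\cE\cong M_n(\F_0)$ for some $n$. Choose a field $\F=\GF(Q)$ maximal subject to $\F_0\subseteq\F\subseteq\cA$ and to being normalized by $L$. Put
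$$C=\F^\times C_{L\cap\cA}(\F).$$
The fixed field of $K$ on $\F$ is $\F_0$. So a $\pi$-element of $L$ that centralizes $\F_0$ also centralizes $\F$. In particular, the $\pi$-elements of $L\cap\cA$ lie in $C$. As $O_\pi(L)\subseteq\cE$, we have $O_\pi(C)\le\F^\times$ and $E(C)=E(K)$.

By the choice of $\F$, every subgroup of $C$ normalized by $L$ spans a central simple $\F$-algebra, so the abelian ones lie in $\F^\times$. The usual argument (see \cite[Section 1]{MW}) now shows the following. We have $C_C(F^*(C))=\F^\times$. If $N_q=\F^\times O_q(C)$ is nonabelian, then $q\notin\pi$, $q$ divides $Q-1$, and $N_q/\F^\times$ is a symplectic space over $\GF(q)$. All its $L$-invariant subspaces are nondegenerate, so it is a completely reducible $L$-module. For odd $q$, the group $N_q$ is the product of $\F^\times$ and an extraspecial group of exponent $q$.

An irreducible $\cA$-submodule $M$ of $W$ decomposes over $\F$ as
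\begin{equation}\label{tensor}
M=M_0\otimes M_E\otimes\bigotimes_qM_q.
\end{equation}
Here $M_E$ is absolutely irreducible for $E(K)$, each $M_q$ is absolutely irreducible for a nonabelian $N_q$, and $M_0$ is a multiplicity space. This decomposition is preserved by $L\cap\cA$, and by $L$ if $n=1$.

\begin{definition}
We say that $W$ is of \emph{semilinear type} if $n=1$ and $F^*(C)=\F^\times$.
\end{definition}

In that case $C_K(\F)\le\F^\times$, so $\dim_\F\cA\le|\F:\F_0|$ and $W$ is one-dimensional over $\F$.

\subsection{The tensor factors}

Fix $q$. Put $\bar E=N_q/\F^\times$, and let $|\bar E|=q^{2h}$ and $e=q^h=\dim M_q$. Let $\cN$ be the normalizer of $N_q$ in $\GL(M_q)$, so that $\cN/N_q\le\Sp(2h,q)$. Let $X\le\cN/\F^\times$ be the group induced by $C$. A line of $M_q$ is \emph{free} if its stabilizer in $X$ is a $\pi'$-group.

We call $M_q$ \emph{exceptional} if $Q=7$ and either $q=3$ and $2\in\pi$, or $e=2$ and $3\in\pi$. At most one factor in \eqref{tensor} is exceptional.

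For odd $q$ we use the standard basis $b_x$, $x\in\GF(q)^h$, on which $N_q$ acts by translations and diagonal matrices. Let $\Lambda\le\bar E$ be the image of the diagonal matrices, and $\mu_q$ the group of $q$-th roots of unity. An element of $\cN$ stabilizing $\Lambda$ has the form
\begin{equation}\label{mono}
b_x\mapsto\alpha\zeta_xb_{\gamma(x)}\qquad(\alpha\in\F^\times,\ \zeta_x\in\mu_q,\ \gamma\in\mathrm{AGL}(h,q)).
\end{equation}
For $0\ne v\in M_q$ and $0\ne u\in\bar E$, let $\kappa(v,u)$ be the number of eigenspaces of $u$ in which $v$ has a nonzero component. Let $\epsilon(v)$ be the dimension of the subspace of all $u\in\bar E$ that have $v$ as an eigenvector. We use two observations.
\begin{itemize}
\item Suppose that $u$ translates by $x\ne0$, and that some affine line in direction $x$ meets the support of $v$ in exactly one point. Then $\kappa(v,u)=q$.
\item Suppose that $h=1$, $u\notin\Lambda$ and $v=\sum\lambda_xb_x$. Up to nonzero factors, the components of $v$ are the values on $\mu_q$ of a polynomial $\sum\lambda_x\zeta_xt^x$ with $\zeta_x\in\mu_q$.
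\end{itemize}

\begin{lemma}\label{odd}
Let $q$ be odd. If $M_q$ is not exceptional, it has a free line. If it is exceptional, there is $v\in M_q$ with $\epsilon(v)=0$ such that every nontrivial $\pi$-subgroup of $\cN$ fixing $v$ is generated by an involution $g$ with $\dim[\bar E,g]=2$.
\end{lemma}

\begin{proof}
Put $\beta=2$ if $q=3$, and $\beta=3$ otherwise. The set $\Theta(v)=\{u\ne0:\kappa(v,u)\le\beta\}$ is invariant under the stabilizer of $\langle v\rangle$. We start with the following vectors:
\begin{enumerate}[(1)]
\item $b_0+b_1$, if $q\ge5$ and $2\notin\pi$;
\item $b_0+b_1-b_2$, if $q\ge5$ and $2\in\pi$;
\item $b_0+\lambda b_1$, if $q=3$ and $2\in\pi$, where $\lambda$ generates $\F^\times$ for $Q>7$ and $\lambda=1$ for $Q=7$;
\item $b_{00}+b_{10}+b_{01}$, if $q=3$ and $2\notin\pi$.
\end{enumerate}
In case (4) we start at $h=2$; for $h=1$ every line is free, as $X$ is a $\{2,3\}$-group.

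In (1) and (2) the polynomial above has at most one root in $\mu_q$. For (2) this holds because the product of its roots lies in $-\mu_q$. In (3) it has no root in $\mu_q$, and in (4) the first observation applies to every direction. So in each case $\Theta(v)$ spans $\Lambda$, and $\epsilon(v)=0$. Thus the stabilizer of $\langle v\rangle$ consists of elements \eqref{mono} for which $\gamma$ permutes the support.

A $\pi$-element with $\gamma=1$ is a scalar. In (1) and (4), $\gamma$ lies in a $\pi'$-group. In (2), $\gamma$ fixes $2$ and stabilizes $\{0,1\}$, so $\gamma=1$. In (3), $\gamma\ne1$ requires $\lambda^2\in\mu_3$, which happens only for $Q=7$. This proves the lemma for the starting values of $h$.

Now let $v'$ be a vector constructed for $h-1$. It has a zero coordinate, $\Theta(v')\subseteq\Lambda$ and $\epsilon(v')=0$. Put
$$v=b_0\otimes v'+b_1\otimes\mathbf 1,$$
where $\mathbf 1$ is the sum of all basis vectors. Let $z\in\Lambda$ correspond to the first coordinate. If $u$ translates the first coordinate nontrivially, then $\kappa(v,u)=q$, since $v'$ has a zero coordinate. Otherwise $u=z^i\otimes u'$. If $u'\ne0$, then $\kappa(v',u')>\beta$ for $u'\notin\Lambda$, and $\kappa(\mathbf 1,u')=q$ for $u'\in\Lambda$. Hence $\Theta(v)=\langle z\rangle-\{0\}$, and $v$ again has the three properties of $v'$.

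The stabilizer of $\langle v\rangle$ normalizes $\langle z\rangle$. It cannot interchange the two components of $v$, as $\epsilon(\mathbf 1)>\epsilon(v')$. So it fixes $z$ and $\langle b_0\otimes v'\rangle$. Modulo scalars, its $\pi$-subgroups act faithfully on $z^\perp/\langle z\rangle$, with the same commutator dimensions as on $\bar E$. The lemma follows by induction.
\end{proof}

\begin{lemma}\label{two}
If $M_2$ is not exceptional, it has a free line.
\end{lemma}

\begin{proof}
Here $2\notin\pi$ and $Q$ is odd. Let $g\in X$ have prime order $p\in\pi$, and let $|[\bar E,g]|=4^j$. The coset $\bar Eg$ contains $4^j$ elements of order $p$. By \cite[V.17.13]{Hu}, the eigenspaces of $g$ have dimension at most $2^{h-j}\lceil2^j/p\rceil$. This is at most $e/2$ for $p=3$, and at most $e/4$ for $p\ge5$. So the proportion of lines fixed by $\langle g\rangle$ is less than $2Q^{-e/2}$ or $4Q^{-3e/4}$, respectively. Since $Q\ge5$ if $3\in\pi$, both bounds are at most $(p-1)5^{-e/2}$.

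It therefore suffices that $X$ has at most $5^{e/2}$ elements of prime order in $\pi$. This is true for $h\ge7$, since $|X|<2^{2h^2+3h}$.

Let $h\le6$, and let $G$ be the subgroup of $X/\bar E$ generated by its $\pi$-elements. Then $G=K_0B$ with $K_0=[K_0,B]$, where $B$ is a Hall $\pi$-subgroup. Also $G$ is completely reducible on $\bar E$, so $O_2(G)=1$. The order of $G$ divides
$$|\Sp(12,2)|=2^{36}\cdot3^8\cdot5^3\cdot7^2\cdot11\cdot13\cdot17\cdot31.$$
The group $B$ acts nontrivially on each nonabelian chief factor of $G$. It cannot permute the simple factors nontrivially, since that would need at least five simple factors or at least three Suzuki groups. So each simple factor has a coprime automorphism. Comparing orders leaves only $\PSL(2,32)$ and $\Sz(8)$, each at most once. Let $R$ be the solvable radical of $G$. Then $|R|\le|\bar E|^{9/4}$ by the P\'alfy--Wolf bound \cite[Theorem 3.5]{MW}.

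If $h=6$, then $|G/R|\le163680\cdot87360<2^{34}$, so $4^h|G|<2^{73}<5^{32}$. If $h=5$ and $G=R$, then $4^h|G|<2^{33}<5^{16}$. If $h=5$ and $G\ne R$, then $G/R\le\Aut(\PSL(2,32))$. An element of order $31$ centralizes $F(R)$, whose order divides $3^6\cdot5^2\cdot7\cdot17$. It generates its own centralizer in $\Sp(10,2)$, so $R=1$ and $4^h|G|<2^{28}$.

Let $h\le4$. Then $G$ is solvable, and the odd part of its order divides $3^5\cdot5^2\cdot7\cdot17$. For odd $s\ne7$, an $s'$-element of odd order in $G$ centralizes each $s$-subgroup that it normalizes. Indeed, it would otherwise induce an automorphism of order $3$ on $5^2$, or one of order $5$ on $3^4$ or $3^{1+4}$. Each of these needs dimension at least $10$ over $\GF(2)$.

It follows that $K_0=[K_0,B]$ centralizes $F(K_0)$. So $K_0=F(K_0)$, and $|G|$ is odd. By the same observation, $G$ is nilpotent or has a normal subgroup of order $7$. In the latter case $|G|\le63$, and $|G|\le21$ if $h=3$.

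If $h=4$, then $G$ has at most $3^5+5^2+7+17=292$ elements of prime order, and $4^4\cdot292<5^8$.

Let $h=3$. A Sylow $3$-subgroup $C_3\wr C_3$ of $\Sp(6,2)$ has $44$ elements of order $3$, of which $8$ have $j=3$. So $X$ has at most $36\cdot16+8\cdot64=1088$ elements of order $3$. It has at most $4\cdot16+6\cdot64=448$ elements of order $5$ or $7$. Over $\GF(5)$ an element of order $3$ has at most one eigenspace. Hence the proportion of lines that are not free is at most $448/3^6$ for $Q=3$, at most $544/5^4+448/5^6$ for $Q=5$, and at most $1088/7^4+448/7^6$ for $Q\ge7$. All three numbers are less than $1$.

Let $h=2$, so that $G\le C_5$ or $G\le C_3\times C_3$. In the first case there are at most $16$ subgroups of order $5$. Each fixes at most four lines, and at most one if $Q=3$, so a free line exists. In the second case $M_2$ is a tensor product of two planes, and the $\pi$-elements of $X$ lie in $A_4\times A_4\le\PGL(2,Q)^2$. For $Q=5$, elements of order $3$ fix no line of a plane, so pure tensors are free. For $Q\ge7$ there are $Q^3-Q$ lines of rank two. Such lines are fixed only by the $32$ subgroups of order $3$ that are nontrivial in both factors, each fixing at most $Q+1$ of them. Since $32(Q+1)<Q^3-Q$, we are done.

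If $h=1$, there are at most four subgroups of order $3$. They fix at most $8$ lines, and none if $Q=5$. This leaves only $Q=7$.
\end{proof}

The next lemma deals with semilinear elements.

\begin{lemma}\label{galois}
Let $K^*\Gamma\le\mathrm{P\Gamma L}(M_q)$ normalize $\bar E$, where $K^*$ is a normal $\pi'$-subgroup and $\Gamma$ is a $\pi$-group acting faithfully on $\F$. Call a line \emph{generic} if no element of odd prime order in $\Gamma$ fixes its $K^*$-orbit. Then a generic line exists. If $2\in\pi$, there are $(q+1)/2$ generic lines in different orbits of the normalizer of $\bar E$ in $\mathrm{P\Gamma L}(M_q)$.
\end{lemma}

\begin{proof}
If $\Gamma$ is a $2$-group, all lines are generic. For odd $q$ take
$$v_j=b_0\otimes\dots\otimes b_0\otimes(b_0+\dots+b_{j-1}),\qquad1\le j\le(q+1)/2.$$
We have $\epsilon(v_1)=h$. For $j>1$, the elements of $\bar E$ with eigenvector $v_j$ form a subspace $U$ of dimension $h-1$. The minimum of $\kappa(v_j,u)$ over $u\in U^\perp-U$ is $j$, since $q-j+1\ge j$. So these lines are inequivalent.

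Now let $|\Gamma|$ have an odd prime divisor. Put $Q=r^f$ and $c=q^{2h}|\Sp(2h,q)|$. An element $a\in\Gamma$ of odd prime order $p$ has at most $c_{p'}$ conjugates under $K^*$, and each fixes $(Q^{e/p}-1)/(Q^{1/p}-1)$ lines. By Lemma \ref{coprime}(a), the proportion of lines whose orbit is fixed by $a$ is less than
\begin{equation}\label{prop}
2c_{p'}\,Q^{-(1-1/p)(e-1)}.
\end{equation}
Suppose that
\begin{equation}\label{big}
2fc\le Q^{2(e-1)/3}.
\end{equation}
As $f$ has at most $f/3$ odd prime divisors, at least two thirds of all lines are generic. They meet at least $2Q^{e-1}/(3fc)>Q^{(e-1)/3}$ orbits of the normalizer, and this is at least $(q+1)/2$ for odd $q$.

Since $p\notin\{q,r\}$ and $q$ divides $Q-1$, we have $Q\ge125$, $1024$, $1331$ for $q=2$, $3$, $5$, respectively. For $q=7$ we have $Q=8$ or $Q\ge64$, and always $Q>q$. With $c<q^{2h^2+3h}$, and the exact values $c=216$, $3000$, $16464$ for $e=3$, $5$, $7$, inequality \eqref{big} follows except when $e\in\{2,4\}$ or $(e,Q)=(7,8)$. In these cases $2\notin\pi$, so we need only one line.

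For $e=2$ and $4$ we have $c=24$ and $11520$. If $|\Gamma|$ has two odd prime divisors, then $f\ge15$ and \eqref{big} holds. If it has only one, then \eqref{prop} is less than $1$: for $p=3$ use $Q^{2/3}\ge25$ and $c_{3'}=8$ or $1280$, and for $p\ge5$ use $Q^{1-1/p}\ge81$.

For $(e,Q)=(7,8)$, the element $a$ acts on $\bar E$ with order $3$ and determinant different from $1$. So it is a scalar on $\bar E$ or has the eigenvalue $1$. It thus has at most $7\cdot56$ conjugates, each fixing $127$ of the $299593$ lines.
\end{proof}

The factor $M_E$ is a tensor product of modules for the individual components, so the following lemma applies to it.

\begin{lemma}\label{stairs}
Let $Y=Y_1\otimes\dots\otimes Y_l$ with $\dim Y_i\ge2$. Then $Y$ has a line such that every semilinear map of odd order that permutes the factors and fixes this line fixes every factor.
\end{lemma}

\begin{proof}
Choose independent vectors $x,y$ in each factor. The case $l\le2$ is clear, and for $l=3$ take $x\otimes(x\otimes x+y\otimes y)$. For $l\ge4$ put $v=\sum_{i=0}^ly^{\otimes i}\otimes x^{\otimes(l-i)}$.

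Let $I\subseteq\{1,\dots,l\}$ with $2\le|I|\le l-2$, and view $v$ as a matrix with respect to $I$ and its complement. Its nonzero entries form a monotone lattice path whose $i$-th step is vertical exactly when $i\in I$. If $I$ is an initial or final segment, the rank is $2$. Otherwise the path contains three entries in distinct rows and columns. The bipartite graph of the matrix is a tree, so the corresponding minor is $\pm1$.

A permutation of odd order that preserves these ranks therefore fixes each initial and final segment of these sizes, and so it is trivial.
\end{proof}

\subsection{Pairs of orbits}

\begin{lemma}\label{plane}
Let $Y$ have dimension at least $2$ over a finite field of characteristic $r\notin\pi$, let $T$ be the group of $\pi'$-scalars, and let $B\le\Gamma\mathrm L(Y)$ be a $\pi$-group. Then $B$ has at least $d$ regular orbits on the pairs $(Ty_1,Ty_2)$ with $y_1,y_2\ne0$.
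\end{lemma}

\begin{proof}
We may replace the field by the subfield generated by $T$, and we use the notation introduced before Lemma \ref{fields}. By Theorem \ref{HP}, $Y$ contains a plane $\Pi$ with trivial pointwise stabilizer in $B$. Let $0\ne y_1\in\Pi$, and let $B_1$ be the stabilizer of $\Pi$ and $Ty_1$. We may assume that $B_1$ fixes $y_1$. It suffices to count regular $B_1$-orbits on the sets $Ty$ with $y\in\Pi-\langle y_1\rangle$.

By averaging, $\langle y_1\rangle$ has a $B_1$-invariant complement $\ell$ in $\Pi$, and $B_1$ is faithful on $\ell$. If $T=1$, the field is prime. Then $|B_1|\le r-1$, and $B_1$ is semiregular on the $r(r-1)$ vectors $y$. This gives $r\ge d$ orbits.

Let $T>1$, and let $\Gamma$ be the group that $B_1$ induces on the field. It is faithful on $T$, and $|B_1|\le|S||\Gamma|$. The set of $S$-orbits on $\ell-\{0\}$ is isomorphic to $T$ as a $B_1$-set. So at least $|S||\Gamma|\rho(T)$ vectors $y'\in\ell$ have trivial stabilizer in $B_1$. For each of them the line $\langle y_1+y'\rangle$ has trivial stabilizer and contains $|S|$ nonzero $T$-orbits. We obtain at least $|S|\rho(T)$ regular orbits.

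If $C_T(\Gamma)>1$, then $\rho(T)\ge|C_T(\Gamma)|\ge d$. Otherwise $Q_0-1$ divides $|S|$, where $\GF(Q_0)$ is the fixed field. If $|\Gamma|$ is even, then $2(Q_0-1)$ divides $|S|$. If $|\Gamma|$ is odd, a generator of $T$ and its inverse show that $\rho(T)\ge2$. In both cases $|S|\rho(T)\ge2(Q_0-1)\ge d$.
\end{proof}

Let $\cR\trianglelefteq L$ consist of the elements that normalize every component of $K$ and act trivially on $F(C)/\F^\times$. The last term of the derived series of $\cR\cap K$ lies in $C$ and centralizes $F(C)$. By Schreier's conjecture it induces inner automorphisms on $E(K)$. Hence
\begin{equation}\label{res}
(\cR\cap K)^{(\infty)}=E(K).
\end{equation}
A $\pi$-element of $L$ is \emph{residual} if it lies in $\cR$ and either is trivial or does not centralize $E(K)$. A pair $(c,c')$ of $K$-orbits on $W$ is \emph{good} if $c\ne\{0\}$ and every $\pi$-element fixing $c$ and $c'$ is residual.

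\begin{proposition}\label{primitive}
If $W$ is not of semilinear type, there are $d$ good pairs in different $A$-orbits.
\end{proposition}

\begin{proof}
If $2\notin\pi$, one good pair $(c,c')$ is enough. Indeed, if $c'\notin\{c,\{0\}\}$, then $(c',c)$ lies in another orbit as $|A|$ is odd. Otherwise we use $(c,c)$ and $(c,\{0\})$.

Let $z\in M$ be a pure tensor in \eqref{tensor}. We choose its factor in $M_E$ by Lemma \ref{stairs}, and its factor in each nonexceptional $M_q$ on a free line. If no factor is exceptional, then
\begin{equation}\label{dagger}
\text{every $\pi$-element of $L\cap C$ fixing $z$ is residual.}
\end{equation}
Indeed, such an element normalizes all components and centralizes $F(C)$. If it also centralizes $E(K)$, it is a scalar fixing $z$.

Step 1. No factor is exceptional, and $n>1$.

The space $Y=\cE z$ is an irreducible $\cE$-module of dimension $n$ over $\F_0$. Distinct $L$-translates of $Y$ meet trivially, and the stabilizer of $Y$ in $K$ acts on $Y$ by $\pi'$-scalars. We may assume that $A$ contains a Hall $\pi$-subgroup $A_Y$ of the stabilizer of $Y$. Then an element of $A$ mapping $Ky$ to $Ky'$, with nonzero $y,y'\in Y$, lies in $A_Y$ and maps $y$ to a $\pi'$-multiple of $y'$.

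So Lemma \ref{plane} gives $d$ inequivalent pairs whose stabilizers act trivially on $Y$. An element acting trivially on $Y$ centralizes $\cE$, so it lies in $\cA$. Now \eqref{dagger} applies.

Step 2. No factor is exceptional, and $n=1$.

We may assume that the stabilizer $A_1$ of $Kz$ in $A$ fixes $z$. Suppose first that there is no factor $M_q$. Then $E(K)>1$, $2\notin\pi$, and $A_1\le\cR$ by Lemma \ref{stairs}. Let $Y_1$ be the tensor factor belonging to one component. The projective semilinear maps of $Y_1$ that centralize this component form a cyclic group, faithful on $\F$. By Hilbert's Theorem 90 it acts coordinatewise in a suitable basis, so it has a regular orbit on lines. Let $z'$ be a pure tensor whose factor in $Y_1$ spans a line in that orbit. A $\pi$-element that centralizes $E(K)$ and fixes $Kz'$ is then $\F$-linear. By \eqref{dagger}, $(Kz,Kz')$ is good.

Now let $M_q$ be a factor. The linear elements of $A_1$ fix every line of $M_q$. So $A_1$ induces a group $\Gamma$ as in Lemma \ref{galois}. Let $z'$ be a pure tensor whose factor in $M_q$ spans a generic line. If $2\notin\pi$, the stabilizer of $Kz'$ in $A_1$ is linear, and $(Kz,Kz')$ is good.

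If $2\in\pi$, then $E(K)=1$, so $A_1\cong\Gamma$ is faithful on $\F_0$. The stabilizer $A_2$ in $A_1$ of the $K$-orbit of $\F_0z'$ is a $2$-group. By Lemma \ref{coprime}(a) and Hilbert's Theorem 90 we may assume that it fixes $z'$. Let $S_2$ be the Sylow $2$-subgroup of $\F_0^\times$. The orbits $Ksz'$, $s\in S_2$, are distinct, and $A_2$ permutes them as it permutes $S_2$.

There are at least two regular $A_2$-orbits on $S_2$. This is clear if $A_2=1$. Otherwise $|S_2|\ge4|A_2|$, and the involution of $A_2$ fixes at most half of $S_2$. Lemma \ref{galois} now provides $q+1>d$ inequivalent good pairs.

Step 3. A factor $M_q$ is exceptional.

Now $\F=\F_0=\GF(7)$ and $W=U_0\otimes M$, where $K$ acts only on $M$. By Theorem \ref{HP2}(a) there are $u,u'\in U_0$ such that every element of $A$ fixing $\langle u\rangle$ and $\langle u'\rangle$ lies in $\cA$. Write $z=v\otimes z^*$ with $v\in M_q$. Here $v$ is as in Lemma \ref{odd} if $q=3$, and is any nonzero vector if $q=2$.

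We may assume that the stabilizer $B$ of $Kz$ in $A\cap\cA$ fixes $z$. It acts on $M_q\otimes z^*\cong M_q$ as a group of order $1$ or $p$, where $\{p,q\}=\{2,3\}$. If the order is $p$, choose an eigenvector $v'\in M_q$ with eigenvalue of order $p$. Otherwise $v'\ne0$ is arbitrary. A $p'$-group cannot multiply a nonzero vector by a scalar of order $p$. So the stabilizer in $A$ of the pair
$$\bigl(K(u\otimes v\otimes z^*),\,K(u'\otimes v'\otimes z^*)\bigr)$$
lies in $B$ and is trivial on $M_q\otimes z^*$. As in \eqref{dagger}, the pair is good.

It remains to find three inequivalent pairs when $q=3$, where $d=3$. If $B$ is trivial on $M_q\otimes z^*$, we choose $v'$ as we would for an involution $g$ of the kind described in Lemma \ref{odd}.

For $h\ge2$ we have $M_q=M'\otimes M''$ with $\dim M''=3$ and $g=1\otimes g''$. So we may take $v'=y\otimes y''$, where $g''y''=-y''$ and $y\ne0$ is arbitrary. Choosing $\epsilon(y)=0$ or $\epsilon(y)=h-1$ gives two pairs, and reversing the second gives a third. They are distinguished by the values of $\epsilon$, since $\epsilon(v)=0$.

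For $h=1$ we may use either $v=b_0$ or $v=b_0+b_1$. By \eqref{mono}, $v'$ is a multiple of some $b_x-\zeta b_y$ with $x\ne y$ and $\zeta\in\mu_3$. On the four lines of $\bar E$, the function $\kappa$ takes the values $(1,3,3,3)$, $(2,3,3,3)$ and $(2,2,2,2)$ for these three vectors. So the two pairs and the reverse of one of them are inequivalent.
\end{proof}

\section{The imprimitive case}

Let $L=KA$ act irreducibly on $V$, with $C_V(O_\pi(L))=0$. Fix a decomposition $V=\bigoplus_{\omega\in\Omega}W_\omega$ into blocks permuted by $L$, such that the group $L_\omega$ induced on $W_\omega$ by its stabilizer is primitive. We allow $|\Omega|=1$. Then $O_\pi(L_\omega)>1$, since otherwise the sum over the $O_\pi(L)$-orbit of a nonzero vector of $W_\omega$ would be a nonzero fixed vector. So Section 4 applies to $L_\omega$, and we attach the index $\omega$ to the objects defined there.

Let $\Omega_j$, $j\in J$, be the $K$-orbits on $\Omega$, let $m$ be their common length, and put $U_j=\bigoplus_{\omega\in\Omega_j}W_\omega$. Let $A_1$ be the stabilizer of $U_1$ in $A$. A vector has \emph{full support} if all its components in the blocks are nonzero.

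We say that $V$ is of semilinear type if the blocks are. In that case we let $S$, $T$, $\Gamma$, $\rho$ and $T_\sigma$ refer to the field $\F_{0,\omega}$, where $\Gamma$ is the $\pi$-group induced on it by $L_\omega$. We have $1<O_\pi(L_\omega)\le S$. Let $\hT_\omega$ be the Hall $\pi'$-subgroup of $\F_\omega^\times$, and $T_{\sigma,\omega}\le\hT_\omega$ the copy of $T_\sigma$. Both act trivially on the other blocks. Put $\hT=\prod_\omega\hT_\omega$. If $V$ is not of semilinear type, put $\hT=1$. In both cases $\hK=K\hT$ is a $\pi'$-group normalized by $A$.

A \emph{colour} is a $\hK$-orbit on $\bigcup_{\omega\in\Omega_1}W_\omega$. For semilinear type, $S$ permutes the nonzero colours semiregularly. An element of $A_1$ that fixes a colour $c\ne\{0\}$ and induces $\sigma\in\Gamma$ maps $sc$ to $\sigma(s)c$. If $\sigma=1$, it is trivial on every block of $U_1$ that it stabilizes.

We will repeatedly \emph{assemble} data as follows. Suppose that we have $d$ tuples of orbits attached to $U_1$, pairwise inequivalent under $A_1$. Colour $J$ as in Theorem \ref{HP2}(b), and place on $U_j$ a translate of the tuple given by the colour of $j$. An element of $A$ fixing the resulting orbits on $V$ then fixes each $U_j$ and the tuple placed on it.

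\begin{lemma}\label{lift}
Let $m>1$, and let $c_1\ne c_2$ be nonzero colours. Then there are $d$ pairs $(\hK v,\hK w)$ with $v,w\in U_1$, inequivalent under $A_1$, whose stabilizers fix $c_1$, $c_2$ and every $\omega\in\Omega_1$. We may take $v$ of full support, unless $m=3$ and $A_1$ induces a transposition on $\Omega_1$.
\end{lemma}

\begin{proof}
Partition $\Omega_1$ into three parts by Lemma \ref{three}. Let $w$ have the colours $\{0\}$, $c_1$, $c_2$ on these parts, with $c_2$ occurring. Let $v$ have colour $c_1$ on $i$ blocks and be zero elsewhere, where $1\le i\le m$. An element fixing $\hK v$ and $\hK w$ fixes $c_1$, and hence $c_2$. A conjugate of it fixes $w$ and so preserves the partition. Thus it is trivial on $\Omega_1$. This gives $m\ge d$ inequivalent pairs.

For full support, let $v$ instead have colour $c_2$ on $i<m/2$ blocks and colour $c_1$ elsewhere. This gives $\lceil m/2\rceil$ pairs. If the parts have equal size, then $d\le3$, and this is enough unless $m=3$.

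If the induced permutation group is a $\pi'$-group, we may use parts of sizes $m-1,1,0$. So, outside the excluded case, we may assume that the sizes are not all equal and that two parts are nonempty. Putting the zero colour on a largest or on a smallest part doubles the number of pairs, and $2\lceil m/2\rceil\ge d$.
\end{proof}

\begin{remark}\label{gap}
The excluded case occurs for $\pi=\{2\}$ and
$$L=(C_3\wr C_3)\bigl(\langle-1\rangle\times\langle(2\,3)\rangle\bigr)\le\GL(3,7).$$
Here every system of imprimitivity consists of three lines, and a Sylow $2$-subgroup is not faithful on any line. So this group is in neither of the two configurations of \cite[Proposition 5.4]{K1}. The proof of that proposition, which is also used in \cite{K2}, applies Clifford's theorem to a subgroup that need not be normal. Corollary B gives an independent proof of Theorem A of both papers.
\end{remark}

\begin{definition}
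We call $V$ \emph{small} if it is of semilinear type, $2\in\pi$, and one of the following holds:
\begin{enumerate}[(i)]
\item $m=1$ and $\rho(T)\ge d$;
\item $m=3$, $A_1$ induces a transposition on $\Omega_1$, and $\Gamma$ is not faithful on $S$.
\end{enumerate}
For $V$ of semilinear type, we call $\sigma\in\Gamma$ \emph{admissible} if it has prime order and, in case $m>1$, centralizes $S$.
\end{definition}

\begin{proposition}\label{vectors}
Suppose that $V$ is not small. Then there are $v,w\in V$ such that the stabilizer $D$ of $\hK v$ and $\hK w$ in $A$ fixes every block, and the following hold.
\begin{enumerate}[(a)]
\item If $V$ is not of semilinear type, then $D$ induces only residual elements on each block.
\item If $V$ is of semilinear type, then every element of prime order induced by $D$ on a block induces an admissible automorphism of $\F_{0,\omega}$. Moreover, $v$ has full support or $D$ acts trivially on $V$.
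\end{enumerate}
\end{proposition}

\begin{proof}
In each case we give $d$ pairs on $U_1$ and assemble them.

(a) For $m=1$ use Proposition \ref{primitive}. For $m>1$ take a good pair $(c_1,c_2)$. If $c_2$ is $\{0\}$ or $c_1$, then every pair with first entry $c_1$ is good, and we replace $c_2$ by another nonzero colour. One exists because $O_\pi(L_\omega)$ moves $c_1$. Now use Lemma \ref{lift}.

(b) Fix a nonzero colour $c$. For $m=1$ use the pairs $(c,sc)$, with $s$ running through representatives of $d$ orbits of $\Gamma$ on $S\cup\{0\}$. These exist by Lemma \ref{fields}(b). For $m>1$ apply Lemma \ref{lift} to $c$ and $sc$, where $s$ generates $S$. If full support is not available, then $\Gamma$ is faithful on $S$ because $V$ is not small, and so $D$ acts trivially.
\end{proof}

\begin{proposition}\label{local}
Let $V$ be of semilinear type and not small, and let $\sigma$ be admissible. Then there are $v,w\in V$ and $k\in\prod_\omega T_{\sigma,\omega}$ such that $k$ fixes every vector of $Kw$, and every element of $A$ fixing $\hK v$, $\hK w$ and $k^K$ acts trivially on $V$.
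\end{proposition}

\begin{proof}
Fix a nonzero colour $c$, and let $v$ have colour $c$ on all blocks of $U_1$.

Let $m=1$. By Lemma \ref{fields}(b) there are $d$ pairs, each of the form $(s,1)$ with $s\in S$ or $(0,t)$ with $t\in T_\sigma$, that lie in different regular $\Gamma$-orbits. To a pair $(s,t)$ we associate $w\in sc$ and $k=t$ on $U_1$, and we assemble these data. An element fixing the result fixes each block and is linear on it, so it is trivial. Also $k$ is trivial on each block on which $w$ is nonzero.

Let $m>1$, and put $w=0$. By Lemma \ref{fields}(a) there are regular orbits $\mathcal O_0,\dots,\mathcal O_d$ on $T_\sigma$. For $1\le i\le d$, choose the entries of $k$ on $\Omega_1$ from $\{1\}$, $\mathcal O_0$ and $\mathcal O_i$ according to Lemma \ref{three}, with $\mathcal O_i$ occurring. Assemble these $d$ choices. A $\pi$-element centralizing $k$ fixes all blocks and is linear on one block in each $U_j$. By Lemma \ref{coprime}(c) it is linear on all blocks. So an element of $A$ fixing $k^K$ is a scalar on each block, and it is trivial if it also fixes $\hK v$.
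\end{proof}

For small modules we do not use a second vector. Instead, the required information is split between one vector and one class of $K$.

\begin{proposition}\label{small}
Let $L=KA$ act faithfully on $V'\oplus V$, where $V$ is irreducible and small, and put $B=C_A(V')$. For every $k_0\in K$ there are $v\in V$ and $k\in k_0C_K(V')$ such that no nonidentity element of $B$ fixes both $Kv$ and $k^K$.
\end{proposition}

\begin{proof}
As $[K,B]\le C_K(V')$, we may assume that $k_0\in C_K(B)$. Put $T'=T$ if $m=1$, and let $T'$ be the Hall $3'$-subgroup of $T$ if $m=3$. Then $\rho(T')\ge d$. For $m=3$ this follows from Lemma \ref{fields}(a), since $3\notin\pi$.

For each $\omega$, compose the norm from $\F_\omega$ to $\F_{0,\omega}$ with the projection onto the copy $T'_\omega$ of $T'$. The orbits of the kernel of this map on $W_\omega-\{0\}$ form a $T'_\omega$-torsor. The product $X$ of these torsors is a torsor for $Y=\prod_\omega T'_\omega$, and $L$ acts affinely on it. The vectors of full support map onto $X$.

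Let $K_1$ be the kernel of $K$ on $\Omega$. Then $K/K_1$ is trivial if $m=1$, and is a $3$-group if $m=3$. The group $K_1$ centralizes $Y$. So it acts on $X$ by translations, through an $L$-equivariant homomorphism $\tau:K_1\to Y$ with image $N$, say. As $|L:K_1|$ is prime to $|Y|$, we may identify the $L$-sets $X/N$ and $Y/N$.

Write $Y=Y_0\times Y_1$ with $Y_0=C_Y(K)$ and $Y_1=[Y,K]$, and correspondingly $N=N_0\times N_1$. The group $K$ acts on $X/Y_1$ by translations, so the first component of $\tau$ extends to an equivariant homomorphism $\tau_0:K\to N_0$.

Step 1. The components in $Y_0$.

The group $Y_0$ is a product of copies of $T'$ indexed by $J$. Assembling $d$ regular orbits gives an element of $Y_0$ whose stabilizer in $B$ is $B_1=C_B(Y_0)$. Hence there are $y_0\in Y_0/N_0$ and $n_0\in N_0$ with $C_B(y_0)\cap C_B(n_0)=B_1$.

In the decomposition $N_0=C_{N_0}(B)\times[N_0,B]$, we may replace the first component of $n_0$ by $\tau_0(k_0)$. Then $n_0=\tau_0(k)$ for some $k\in k_0[K_1,B]$. Let $v$ be a vector of full support with image $y_0$. The stabilizer of $Kv$ and $k^K$ in $B$ lies in $B_1$.

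The elements of $B_1$ fix every $U_j$ and induce the identity in $\Gamma$. If such an element fixes all blocks, it is a scalar on each, and it fixes $Kv$ only if it is trivial. So we are done if $B_1$ is trivial on $\Omega$.

Step 2. The components in $Y_1$.

Otherwise $m=3$, and $B_1\trianglelefteq A$ induces a transposition on every $\Omega_j$. As $k_0$ centralizes $B_1$, we have $k_0\in K_1$ and so $k\in K_1$.

The group $KB_1$ acts coprimely on $Y_1$ through a subgroup $\Sigma$ of $\prod_jS_3$. Each composition factor is the two-dimensional module for one of these groups $S_3$, over a prime field of order at least $5$. On such a module $S_3$ has a regular orbit. Choosing a regular vector in each irreducible summand of the Frattini quotients, we find $y_1\in Y_1/N_1$ and $n_1\in N_1$ with
$$C_\Sigma(y_1)=C_\Sigma(Y_1/N_1),\qquad C_\Sigma(n_1)=C_\Sigma(N_1).$$
These two normal subgroups of $\Sigma$ intersect trivially.

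The group $\tau(C_{K_1}(V'))$ is $\Sigma$-invariant and contains $[N_1,B_1]$. It therefore contains $N_1$, since $B_1$ is nontrivial on every composition factor. So we may modify $k$ to achieve $\tau(k)=n_0n_1$, and we may choose $v$ with image $(y_0,y_1)$. An element of $B$ fixing $Kv$ and $k^K$ now lies in $B_1$ and has trivial image in $\Sigma$. It fixes all blocks, so it is trivial.
\end{proof}

\section{Proofs of Theorem C and the corollaries}

\begin{proof}[Proof of Theorem C]
We use induction on $l$, the case $l=0$ being trivial. We apply the notation of Section 5 to each $V_i$.

Step 1. We may assume that no $V_i$ is small.

Suppose that $V_l$ is small. Then $K$ is solvable, so the induction hypothesis applies to the group induced by $L$ on $V'=V_1\oplus\dots\oplus V_{l-1}$. It gives $v'$, $w_1,\dots,w_{l-1}$ and a coset $k_0C_K(V')$. Choose $v\in V_l$ and $k$ by Proposition \ref{small}. Then $v'+v$, the vectors $w_1,\dots,w_{l-1},0$ and the element $k$ have the required properties.

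Step 2. A first choice.

Call a summand $V_i$ of semilinear type \emph{saturated} if $T_{\sigma,\omega}\le K$ for some admissible $\sigma$ and some block $W_\omega$ of $V_i$. Here $T_{\sigma,\omega}$ acts trivially on all other blocks of $V$. By normality, $K$ then contains $T_{\sigma,\omega}$ for every block of $V_i$.

For saturated $V_i$ choose $v_i$, $w_i$, $k_i$ by Proposition \ref{local}. For the other summands choose $v_i$, $w_i$ by Proposition \ref{vectors}, and put $k_i=1$. Let $v=\sum v_i$ and $k=\prod k_i\in K$. Then (a) holds.

Let $\hK$ be generated by $K$ and the groups $\hT$ of all summands. Let $D$ be the stabilizer in $A$ of $\hK v$, of all $\hK w_i$ and of $k^K$. Then $D$ fixes every block and is trivial on the saturated summands. Put $N=[K,D]$. This normal subgroup of $K$ also fixes every block.

Step 3. The group $D$ is trivial on the summands that are not of semilinear type.

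Let $W_\omega$ be a block of such a summand. The $K$-conjugates of $D$ induce elements of $\cR_\omega$ on $W_\omega$. So $N$ induces a normal subgroup of $K_\omega$ contained in $\cR_\omega$. By \eqref{res}, $N^{(\infty)}$ induces a product of components of $K_\omega$. On the blocks of semilinear type, $N^{(\infty)}$ is trivial.

Modulo a central subgroup, the perfect group $N^{(\infty)}$ is thus a subdirect product of nonabelian simple groups, and hence a direct product of such groups. So $N^{(\infty)}\le E(K)=1$, and $N$ is solvable. It follows that $[E(K_\omega),D]$ lies in a solvable normal subgroup of $E(K_\omega)$. Hence $D$ centralizes $E(K_\omega)$. As $D$ induces only residual elements, it is trivial on $W_\omega$.

Step 4. Conclusion.

Let $V^*$ be the sum of the $V_i$ on which $D$ is nontrivial. These summands are of semilinear type and not saturated, and $v$ has full support on them. Replacing $v$ by an element of $\hK v$, we may assume that $D$ fixes $v$. Then $D$ induces a cyclic group on each block of $V^*$, so $D$ is abelian.

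Let $Y$ be the product of the groups $\hT_\omega$ over the blocks of $V^*$. For $g\in K$ and $a\in D$, the automorphism of $\F_\omega$ induced by $[g,a]$ is a product of two commuting $\pi$-elements and is also a $\pi'$-element. So it is trivial. Since $N$ is trivial on the other summands, we obtain $N\le Y$.

We claim that $D$ is faithful on $Y/N$. Otherwise let $a\in C_D(Y/N)$ have prime order, and let $W_\omega$ be a block on which $a$ is nontrivial. By Proposition \ref{vectors}(b), $a$ induces an admissible automorphism $\sigma$. Then
$$T_{\sigma,\omega}\le[\hT_\omega,a]\le N\le K.$$
So the summand containing $W_\omega$ is saturated, a contradiction.

As $D$ is abelian, there is $t\in Y$ with $C_D(tN)=1$. Let $a\in A$ fix $Ktv$, all $Kw_i$ and $k^K$. Since $\hK tv=\hK v$, we have $a\in D$. By Lemma \ref{coprime}(b), $a$ fixes $Ntv$. Now $a$ fixes $v$, and no nonidentity element of $Y$ fixes $v$. Hence $a$ fixes $tN$, and $a=1$. So (b) holds with $tv$ in place of $v$.
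\end{proof}

By Section 3, Theorem A is now proved.

\begin{proof}[Proof of Corollary B]
For $c_1,c_2$ as in Theorem A we have $|C_A(c_1)|\,|C_A(c_2)|\le|A|$.
\end{proof}

\begin{proof}[Proof of Corollary D]
The actions of $A$ on $\cl(H)$ and $\Irr(H)$ are permutation isomorphic by the Glauberman--Isaacs correspondence; see \cite[Chapter 13]{IsCT}. This gives (a).

For (b), write $G=HA$ with $H=O_{\pi'}(G)$, so that $C_A(H)=O_\pi(G)$. Apply (a) to $A/C_A(H)$, and let $\chi_i\in\Irr(G)$ lie over $\theta_i$. By Clifford's theorem, $|A:I_A(\theta_i)|$ divides $\chi_i(1)$. The product of these two indices is at least $|A:C_A(H)|$.
\end{proof}

\section{Outlook}

We end with two questions that our methods leave open.

First, Moret\'o and Wolf \cite[Question 2.2]{MoW} asked whether a solvable group $G$ always has irreducible characters $\chi_1,\chi_2$ such that $|G:F(G)|$ divides $\chi_1(1)\chi_2(1)$. If the Hall $\pi$-subgroups in Corollary D(b) are nilpotent, we can apply the last step of its proof to each Sylow subgroup. This shows that $|G:O_\pi(G)|_\pi$ divides $\chi_1(1)\chi_2(1)$. For general $A$ we obtain only the inequality, since two subgroups with trivial intersection need not have indices whose product is divisible by $|A|$.

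Second, suppose that Corollary B is sharp for a given action, so that no stabilizer has order less than $|A|^{1/2}$. Then Theorem A yields an exact factorization $A=C_A(c_1)C_A(c_2)$ into two subgroups of equal order. It would be interesting to know which groups $A$ occur in this way.

\end{document}
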